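\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{subsec}[theorem]{}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fract}{Fract}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\io}{io}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\eps}{\epsilon}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\ot}{\otimes}
\newcommand{\Dt}{\widetilde\Delta}
\newcommand{\Hyp}{{\rm($H$)}}

\begin{document}

\title[Hopf algebras of GK-dimension one in characteristic $p$]
{Prime regular Hopf algebras of Gelfand-Kirillov dimension one in positive characteristic}
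\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the affine prime Hopf algebras of Gelfand-Kirillov dimension one and finite global dimension over an algebraically closed field of characteristic $p>0$. This answers a question of Brown and Zhang, with no restriction on $p$ or on the integral order. Several of the families that appear have no counterpart in characteristic zero, and one exists only for $p=2$.
\end{abstract}

\subjclass[2020]{16T05, 16E60, 16P90}
\keywords{Hopf algebra, Gelfand-Kirillov dimension, hereditary order, positive characteristic}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

The noncommutative versions of the additive and multiplicative groups are the affine prime Hopf algebras of Gelfand-Kirillov dimension one and finite global dimension. Their study was begun by Lu, Wu and Zhang \cite{LWZ}, who proved that the PI-degree of such an algebra $H$ equals its integral order $\io(H)$. In characteristic zero, work of Liu \cite{Li} and of Brown and Zhang \cite{BZ1} led to a full classification by Wu, Liu and Ding \cite{WLD}. The list consists of $k[x]$, $k[x^{\pm1}]$, the infinite dihedral group algebra, the infinite Taft algebras, the generalized Liu algebras, and a non-pointed family $D(m,d,\xi)$.

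Brown and Zhang \cite[Question 1.13]{BZ2} ask for the classification in characteristic $p$, both when $p\nmid\io(H)$ and when $p\mid\io(H)$. As far as we know, neither case has been treated. The known arguments decompose $H$ into eigenspaces for two automorphisms of order $\io(H)$, and in the second case there is no such decomposition. We settle both cases. Thus we fix an algebraically closed field $k$ of characteristic $p>0$ and consider the condition
\begin{enumerate}
\item[\Hyp] {\sf $H$ is an affine prime Hopf algebra over $k$, of Gelfand-Kirillov dimension one and finite global dimension.}
\end{enumerate}

\begin{theorem}\label{main}
A Hopf algebra satisfies \Hyp\ if and only if it is isomorphic to a member of one of the following families.
\begin{enumerate}
\item[(I)] The algebras $T(n,q,R,\beta)$ of Construction {\rm\ref{conT}}.
\item[(II)] The algebras $L^-(q,w,r)$ and $L^+(q,w,r)$ of Construction {\rm\ref{conL}}.
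\item[(III)] For $p=2$, the algebras $E(q,R_1,c,\beta)$ of Construction {\rm\ref{conE}}.
\item[(IV)] For $p\ne2$, the infinite dihedral group algebra and the algebras $D(m,d,\xi)$ of Construction {\rm\ref{conD}}.
\end{enumerate}
\end{theorem}

Family (I) contains $k[x]$ and the infinite Taft algebras, while family (II) contains $k[x^{\pm1}]$ and the generalized Liu algebras. The two cases of the question come out as follows.

\begin{proposition}\label{props}
Let $H$ satisfy \Hyp.
\begin{enumerate}
\item[(a)] If $p\nmid\io(H)$, then $H$ is some $T(n,q,R,0)$, a generalized Liu algebra, or a member of family {\rm(IV)}.
\item[(b)] $H$ is pointed unless it is some $D(m,d,\xi)$. In particular, $H$ is pointed if $p\mid\io(H)$.
\end{enumerate}
\end{proposition}

Even the list in (a) is longer than in characteristic zero, since it involves a finite subgroup $R$ of $(k,+)$. For an example with $p\mid\io(H)$, let $p$ be odd, choose $c\ne0$ with $c^p=-c$, and take
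\begin{gather*}
k\langle x,t\mid tx-xt=x-x^{p^2},\ t^p=t\rangle,\qquad x\text{ primitive},\\
\Delta(t)=t\ot1+1\ot t+c\,(x\ot x^p-x^p\ot x).
\end{gather*}
This belongs to family (I), and its characters form a Heisenberg group of order $p^3$. It has integral minor $1$ but is not cocommutative, which cannot happen in characteristic zero \cite[Theorem 4.1]{BZ1}.

In place of eigenspaces, our proof uses elements of the quotient ring that implement the two winding automorphisms. These locate a chain of Hopf subalgebras of $H$. Their divisors determine the part of $H$ of $p$-power index as a hereditary order, and they leave only a central $2$-cocycle undetermined at each step of the comultiplication.

The use of the two winding automorphisms is due to \cite{LWZ,BZ1}. Our subalgebra $H_1$ corresponds to the subalgebra $\widetilde H$ of \cite{WLD}, and Sections \ref{sec3} and \ref{sec4} are characteristic $p$ versions, with shorter proofs, of the main results of \cite{BZ1,WLD}. In Sections \ref{sec5}--\ref{sec8} we adjoin a generator to a ring of coinvariants by a derivation and correct its coproduct by a coboundary, as Goodearl and Zhang do in \cite[\S\S8--11]{GZ}. Generators whose coproducts involve $2$-cocycles are studied in \cite{WZZ}, and in characteristic $p$ in \cite{NWW,BZ3}.

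\begin{subsec}
Modules are left modules, and \cite{Mon} is our source for Hopf algebra notation. A \emph{character} is an algebra map to $k$, identified with a one-dimensional module. For a grouplike element $\gamma$, put $\partial_\gamma h=\Delta(h)-h\ot1-\gamma\ot h$, and call $h$ \emph{$\gamma$-primitive} if $\partial_\gamma h=0$. Call $\tau\in H\ot H$ a \emph{$\gamma$-cocycle} if
$$\tau\ot1+(\Delta\ot\id)(\tau)=\gamma\ot\tau+(\id\ot\Delta)(\tau).$$
Elements of tensor powers of $k[x]$ or $k[x^{\pm1}]$ are viewed as functions of $x_1,x_2,\dots$. We shall often use Jacobson's formula: if $t^p=t$, and $\phi$ lies in a commutative subalgebra stable under $\delta=[t,-]$, then
\begin{equation}\label{Jac}\tag{E0.3.1}
(t+\phi)^p-(t+\phi)=\cE(\phi):=\phi^p+\delta^{p-1}(\phi)-\phi .
\end{equation}
\end{subsec}

\section{Constructions of Hopf algebras satisfying \Hyp}\label{sec1}

If $A$ is a $\ZZ/n$-graded algebra, the smash product $A\#k^{\ZZ/n}$ is generated by $A$ and orthogonal idempotents $e_j$ ($j\in\ZZ/n$) with sum $1$, subject to $ae_j=e_{i+j}a$ for $a$ of degree $i$.

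\begin{lemma}\label{easy}
{\rm(a)} Suppose the graded algebra $A$ is affine, prime, hereditary and of GK-dimension one, and has a nonzero central element of degree $1$. Then $A\#k^{\ZZ/n}$ is affine, prime, hereditary and of GK-dimension one.

{\rm(b)} A noetherian bialgebra generated by the entries of invertible multiplicative matrices is a Hopf algebra.
\end{lemma}

\begin{proof}
(a) The smash product is a finite $A$-module. Its modules are the graded $A$-modules, so it is hereditary. If $c$ is the given element, then $c^n$ is central and regular in the smash product. Inverting it gives the $n\times n$ matrices over $A[c^{-1}]_0$, and the latter ring is prime.

(b) Invertibility of the matrix of a comodule passes to tensor products. It passes to subquotients because, over a noetherian ring, the diagonal blocks of an invertible block triangular matrix are invertible. So the identity map is convolution invertible on each finite dimensional subcoalgebra.
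\end{proof}

Throughout, $q\in k$ is a root of unity of order $m$; note that $p\nmid m$. For a finite subgroup $R$ of $(k,+)$, set
$$f_R(x)=x\prod_{0\ne\alpha\in R}(1-x/\alpha).$$
These are exactly the additive polynomials with derivative $1$.

\begin{construction}\label{conbase}
Let $w$ be a positive integer prime to $p$. Define
\begin{align*}
T(q,R)&=k[x]\langle g,y\mid gy=qyg,\ g^m=1,\ y^m=f_R(x)\rangle,\\
L(q,w)&=k[x^{\pm1}]\langle g,y\mid gy=qyg,\ g^m=x^w,\ y^m=1-g^m\rangle,
\end{align*}
with $x$ central. Let $g$ be grouplike and $y$ be $g$-primitive, and let $x$ be primitive in $T(q,R)$ and grouplike in $L(q,w)$. Both Hopf algebras satisfy \Hyp.
\end{construction}

\begin{proof}
The $q$-binomial theorem shows that $\Delta$ respects the relations. The subalgebra $k[x,y]$, respectively $k[x^{\pm1},y]$, is a Dedekind domain because $y^m$ has simple zeros. The whole algebra is its crossed product with a cyclic group of order $m$ acting faithfully.
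\end{proof}

The $L(q,w)$ are the generalized Liu algebras of \cite{BZ1}.

\begin{subsec}\label{omega}
Put $a=y\ot1$ and $b=g\ot y$, so that $ba=qab$, and set
$$\omega=\sum_{j=1}^{m-1}\frac{(-1)^{j-1}q^{-j(j-1)/2}}{1-q^j}\,a^{m-j}b^j .$$
This is the specialization of $\bigl((a+b)^m-a^m-b^m\bigr)/(1-q^m)$ from generic $q$. Therefore $\omega$ is a $g^m$-cocycle and
\begin{equation}\label{Eom}\tag{E1.3.1}
[\omega,a+b]=ab^m-a^mb .
\end{equation}
These two facts use only the coproducts of $g,y$ and the relation $gy=qyg$. For $2\le j\le m-1$, the coefficient of $a^{m+1-j}b^j$ in $[\sum_i c_ia^{m-i}b^i,\,a+b]$ is $(q^j-1)c_j+(1-q^{1-j})c_{j-1}$. So these coefficients all vanish only when $\sum_{i=1}^{m-1} c_ia^{m-i}b^i$ is a multiple of $\omega$.
\end{subsec}

\begin{subsec}\label{interp}
Write $f=f_R$. A homomorphism $\phi:R\to\FF_p$ is the restriction of a unique additive polynomial of degree less than $|R|$, again written $\phi$. The polynomial $\phi-\phi^p$ vanishes on $R$ and has degree at most $|R|$, so
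\begin{equation}\label{Ephi}\tag{E1.4.1}
\phi=\phi'(0)f+\phi^p .
\end{equation}
Likewise a bilinear form $\beta:R\times R\to\FF_p$ becomes a biadditive element of $k[x]\ot k[x]$. Let $\dot\beta$ be its coefficient of $x\ot x$.

For a power $r$ of $p$, the algebra $k[x]$ is generated by $f$ and $x^r$. It is graded by $\ZZ/r$ with $f$ in degree $1$ and $x^r$ in degree $0$. We call this degree the \emph{weight}. When $r>1$, put $N=r/p$ and
$$\tau_\beta=\begin{cases}\beta^N+(\dot\beta\,f\ot f)^{N/2}&\text{if $p=2$ and $N>1$,}\\ \beta^N&\text{otherwise.}\end{cases}$$
Since $\tau_\beta$ is biadditive, it is a $1$-cocycle in our sense (that is, with $\gamma=1$). By \eqref{Ephi}, its weights are multiples of $N$. Its component of weight zero is $\beta^r$ for odd $p$, and $\beta^r+(\dot\beta f\ot f)^N$ for $p=2$. That component therefore equals $\tau_\beta^p$, except when $r=2$, where the difference is $\dot\beta f\ot f$.
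\end{subsec}

\begin{construction}\label{conT}
Let $n=m\ell r$, where $r\ge1$ is a power of $p$ and $p\nmid\ell$. Let $R$ and $\beta$ be invariant under multiplication by $\ell$-th roots of unity. Assume that $\beta=0$ if $r=1$, and that $\dot\beta=0$ if $r=2$. Grade $A=k[x,y]/(y^m-f_R)$ by $\ZZ/n$ so that $\deg y=1$ and $\deg x^r=mr$. In $A\#k^{\ZZ/n}$ put
$$g=\sum_jq^je_j,\qquad t_N=\sum_j\binom{j'}{N}e_j\quad(N=1,p,\dots,r/p),$$
where $0\le j'<r$ and $mj'\equiv j \pmod r$.

There is a Hopf structure $\Delta_0$ for which $x$ is primitive, $y$ is $g$-primitive and $\Delta_0(e_l)=\sum_je_{l-j}\ot e_j$. If $r>1$, there is also a Hopf structure $\Delta_\beta$ which agrees with $\Delta_0$ on the subalgebra $A\#k^{\ZZ/(n/p)}$ and satisfies
$$\Delta_\beta(t_{r/p})=\Delta_0(t_{r/p})+\tau_\beta .$$
The Hopf algebra $T(n,q,R,\beta)=(A\#k^{\ZZ/n},\Delta_\beta)$ satisfies \Hyp.
\end{construction}

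\begin{proof}
Comparing ranks over $k[x^r]$ gives $A=k[x^r,y]/(y^{mr}-f^r)$. All exponents in $f$ are congruent to $1$ modulo $\ell$, so the grading exists. The proposed images of $y$ and $x^r$ under $\Delta_0$ have the correct degrees and satisfy the relation. Thus $\Delta_0$ is a bialgebra structure.

The element $t_N$ satisfies $t_N^p=t_N$. If $\tau\in k[x]\ot k[x]$ has weight $i$ divisible by $N$, Lucas' theorem gives
\begin{equation}\label{Ewt}\tag{E1.5.1}
[\Delta_0(t_N),\tau]=(i/N)\,\tau=\tbinom iN\tau .
\end{equation}
Let $t=t_{r/p}$ and $H'=A\#k^{\ZZ/(n/p)}$. Our algebra is $H'[t;\delta]/(t^p-t)$, where $\delta=[t,-]$. The degrees occurring in $\tau_\beta$ are multiples of $r/p$. They are also multiples of $m\ell$, by the invariance of $\beta$. (If $p=2$ and $\dot\beta\ne0$, invariance forces $\ell=1$.) Hence $\tau_\beta$ commutes with $\Delta_0(H')$. By \eqref{Ewt} and \S\ref{interp}, $\cE(\tau_\beta)=0$. So $\Delta_\beta$ is an algebra map, and it is coassociative because $\tau_\beta$ is a cocycle. Lemma \ref{easy} finishes the proof.
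\end{proof}

\begin{construction}\label{conL}
Let $r\ge1$ be a power of $p$, and $w$ a positive integer prime to $p$.
\begin{enumerate}
\item[($-$)] Put $\nu=r$. Grade $L(q,w)$ by $\ZZ/\nu$, with $x^r$ and $g^r$ of degree $0$ and $y$ of degree $m^{-1}$. Set $L^-(q,w,r)=L(q,w)\#k^{\ZZ/\nu}$ and $\kappa=g^m=1-y^m$.
\item[($+$)] Put $\nu=mr$. Grade $A=k[x^{\pm1},v]/(v^m+1-x^{-w})$ by $\ZZ/\nu$, with $\deg x^r=0$ and $\deg v=1$. Set $L^+(q,w,r)=A\#k^{\ZZ/\nu}$ and
$$z=\sum_jq^je_j,\qquad\kappa=z^{-1}+v,\qquad g=\kappa^{-1},\qquad y=z-g .$$
\end{enumerate}
Each algebra has a Hopf structure in which $x^{\pm1},g,y$ generate the Hopf subalgebra $L(q,w)$, and
$$\Delta(e_l)=\sum_{j\in\ZZ/\nu}\kappa^je_{l-j}\kappa^{-j}\ot e_j .$$
Both satisfy \Hyp.
\end{construction}

\begin{proof}
As $p\nmid mw$, the algebra $L(q,w)$ is generated by $x^{\pm r},g^{\pm r},y$, and $A$ is generated by $x^{\pm r},v$. The gradings exist by a rank count as before. In case $(+)$ we have $zv=qvz$, so $\kappa^m=1+v^m=x^{-w}$. Thus $\kappa^\nu$ is a central unit in both cases, and the formula for $\Delta(e_l)$ makes sense.

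Put $W=\sum_{j=0}^{\nu-1}\kappa^j\ot e_j$. Then $\Delta(e_l)=W(\sum_je_{l-j}\ot e_j)W^{-1}$. So we must check, for each homogeneous generator $h$, that $W^{-1}\Delta(h)W$ has total degree $\deg h$. If $h''$ has degree $i$, then
$$W^{-1}(h'\ot h'')W=\sum_j\kappa^{-i-j}h'\kappa^j\ot h''e_j ,$$
up to a power of $\kappa^\nu$ in each first factor.

In case $(-)$, this leaves $y\ot1$, $x^r\ot x^r$ and $g^r\ot g^r$ unchanged. For $g\ot y$ we have $mi\equiv1\pmod r$, so the first factors become powers of $g^r$, as required.

In case $(+)$, let $x^r$ be grouplike and define $\Delta(v)=\kappa\ot\kappa-\Delta(z^{-1})$. Conjugation by $W$ turns this into $v\ot z^{-1}+\sum_j1\ot ve_j$, up to powers of $\kappa^\nu$, and this has degree $1$. Hence $\Delta(z)$ and $\Delta(v)$ $q$-commute, and $\Delta(v)^m=\kappa^m\ot\kappa^m-1$. So $\Delta$ respects the relation $v^{mr}=x^{-wr}-1$. Since $x^r$ and $x^w$ are grouplike, so is $x$. From $\kappa y=vz$ and $y\kappa=zv$ we obtain $gy=qyg$, and then $1=z^m=y^m+g^m$. Also
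$$\Delta(z)=\sum_jq^j\kappa^j(y+g)\kappa^{-j}\ot e_j=y\ot1+g\ot z,$$
so $y$ is $g$-primitive.

In both cases, the elements $c_{lj}=\kappa^je_{l-j}\kappa^{-j}$ satisfy $\Delta(c_{lj})=\sum_ic_{li}\ot c_{ij}$. We therefore have a bialgebra, with $\eps(e_0)=1$. Now $\kappa$ is the sum of a unit of $k^{\ZZ/\nu}$ and an element of degree $1$. Writing $H$ for our algebra, it follows that for each $l$ the map
$$\bigoplus_{j=0}^{\nu-1}e_{l-j}H\longrightarrow H,\qquad(h_j)\longmapsto\sum_j\kappa^jh_j,$$
is triangular with invertible diagonal. This says that the matrix $(c_{lj})$ is invertible. Now apply Lemma \ref{easy}.
\end{proof}

\begin{construction}\label{conE}
Let $p=2$, $m>1$ and $c\in k^\times$, and let $R_1$ be a finite subgroup of $(k,+)$. Define $R$ by $f_R=f_{R_1}+cf_{R_1}^2$, and let $\beta$ be a bilinear form on $R$ with $\dot\beta=0$. Set
\begin{gather*}
E(q,R_1,c,\beta)=T(q,R_1)[t;\delta]/(t^2-t),\\
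\delta(x)=f_R,\qquad\delta(g)=0,\qquad\delta(y)=(1+cy^m)y .
\end{gather*}
With $\Delta(t)=t\ot1+1\ot t+c\,\omega+\beta$, this is a Hopf algebra satisfying \Hyp.
\end{construction}

\begin{proof}
Since $m$ is odd, $\delta$ is a derivation with $\delta^2=\delta$. So the algebra is a smash product for a $\ZZ/2$-grading, in which the central element $f_R$ has degree $1$. By \eqref{Eom}, $\Delta$ respects the commutation relations with $t$.

It remains to show that $\cE(c\,\omega+\beta)=0$, where $\delta$ now acts on both tensor factors. We have $\cE(\beta)=0$ by \S\ref{interp}. With $\varpi=a^{-1}b$, we have $\omega=a^m\sum_j\varpi^j/(1+q^j)$ and $b^m=a^m\varpi^m$. The operator $\delta+1$ multiplies $a^{m-j}b^j$ by $ca^m$ for even $j$ and by $cb^m$ for odd $j$. Hence
$$\delta(\omega)+\omega=c\,a^{2m}\sum_{i=1}^{m-1}\frac{\varpi^{2i}}{1+q^{2i}}=c\,\omega^2 ,$$
and so $\cE(c\,\omega)=0$. Now apply Lemma \ref{easy}.
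\end{proof}

The last family is that of Wu, Liu and Ding \cite[\S4.1 and Proposition 4.2]{WLD}. To match our conventions, we take their co-opposite and invert their root of unity.

\begin{construction}\label{conD}
Let $m>1$ and $d\ge1$, with $(m+1)d$ even and $p\nmid 2md$. Let $\xi$ be a primitive $2m$-th root of unity, and put $q=\xi^2$ and $s=x^d$. There is a $\ZZ/2$-graded algebra $D(m,d,\xi)$, with even part $L(q,md)$, which is a Hopf algebra satisfying \Hyp. Its odd part is a subcoalgebra, stable under $S$, containing an element $v$ such that
\begin{equation}\label{ED}\tag{E1.8.1}
\begin{gathered}
vx=x^{-1}v,\qquad vy=\xi s^{-1}yv,\qquad vg=s^{-2}gv,\\
v^2=m^{-1}x^{-(m+1)d/2}(1+s+\dots+s^{m-1})\,g .
\end{gathered}
\end{equation}
Moreover $\Delta(v)=\bigl(1+\sum_{i=1}^{m-1}\Omega_i\varpi^i\bigr)(v\ot v)$, where $\varpi=a^{-1}b$ and $\Omega_i\in k(x_1,x_2)$.
\end{construction}

\begin{proof}
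The Hopf algebra of \cite{WLD} has a basis over $\mathbb C[x^{\pm1}]$ consisting of the even elements $y^ig^j$ and the odd elements $g^ju_i$, for $0\le i,j<m$. All its structure constants lie in $\ZZ[e^{\pi\sqrt{-1}/m},1/m]$, and we specialize them to $k$. The stated formulas, for $v=u_0$, are read off from the defining ones. The antipode axiom for $v$ shows that the grading is strong, so the algebra is hereditary because $p\ne2$. It is prime because $v$ acts nontrivially on the center of the even part.
\end{proof}

\section{Winding automorphisms and other preliminaries}\label{sec2}

From now on $H$ satisfies \Hyp.

\begin{subsec}\label{chains}
The algebra $H$ is a finite module over its affine center $Z$ \cite{SW}. By \cite[Theorems 0.1, 0.2]{WZ}, it is hereditary and $\dim_k\Ext^1_H(k,H)=1$. Its antipode is bijective \cite{Sk}, and $Z$ is a Dedekind domain \cite[\S13.9]{MR}. Let $K=\Fract Z$. By Tsen's theorem, the quotient ring of $H$ is $Q=\End_K(V)$ for a $K$-space $V$, say of dimension $n$.

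We use the structure of hereditary orders \cite[\S39]{Re} in the following form. At a maximal ideal of $Z$, the local $H$-lattices in $V$ form a chain $\cdots\supset\Lambda_i\supset\Lambda_{i+1}\supset\cdots$, and the localization of $H$ is the full stabilizer of this chain. The factors $\Lambda_i/\Lambda_{i+1}$ in one period are the distinct simple modules at that maximal ideal. The only nonzero $\Ext^1$ groups between simple modules go from a factor to the next one, and they are one-dimensional.

Since $\Ext^1_H(k,M)\cong\Ext^1_H(k,H)\ot_HM$, the successor of $k$ is a character $\chi$, whose order is $\io(H)$. Tensoring on either side shows that the successor of any character $\eta$ is $\eta\chi=\chi\eta$. So a chain in which a character occurs has only one-dimensional factors, and $\chi$ has order $n$. Define
$$\rho(h)=\sum h_{(1)}\chi(h_{(2)}),\qquad\lambda(h)=\sum\chi(h_{(1)})h_{(2)} .$$
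These are commuting automorphisms of order $n$, and
\begin{equation}\label{Ewind}\tag{E2.1.1}
\begin{gathered}
\Delta\rho=(\id\ot\rho)\Delta,\qquad\Delta\lambda=(\lambda\ot\id)\Delta,\\
(\rho\ot\id)\Delta=(\id\ot\lambda)\Delta,\qquad S\rho=\lambda^{-1}S .
\end{gathered}
\end{equation}
A Hopf algebra is Galois, and finitely generated projective, over its coinvariants for any finite dimensional Hopf quotient \cite{KT}, \cite[Theorem 8.3.1]{Mon}. This applies to the fixed rings of the powers of $\rho$ and $\lambda$.
\end{subsec}

Let $J=\bigcap_i\ker\chi^i$. Part (a) of the next lemma is essentially contained in \cite[Theorem 7.1]{LWZ}.

\begin{lemma}\label{inner}
{\rm(a)} The fixed rings $H^\rho$ and $H^\lambda$ are commutative domains.

{\rm(b)} There are $u,u'\in Q^\times$ with $\rho(h)=u^{-1}hu$ and $\lambda(h)=u'^{-1}hu'$. The fields $Q^\rho=K(u)$ and $Q^\lambda=K(u')$ have degree $n$ over $K$, and $u'\in K^\times S(u)$.

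{\rm(c)} Each of $u,u'$ shifts a chain in which a character occurs by a number of steps congruent to $1$ modulo $n$.

{\rm(d)} The space $(J/J^2)^\rho$ is a line. If $\lambda$ acts on it by $q$, then $\lambda(u)=qu$.
\end{lemma}

\begin{proof}
(a) Use the chain in which $k$ occurs. The space $J^j/J^{j+1}$ is the sum of the $n$ lines $\Hom_k(\Lambda_i/\Lambda_{i+1},\Lambda_{i+j}/\Lambda_{i+j+1})$. The automorphism $\rho$ permutes the primitive idempotents of $H/J$ cyclically, and hence also these lines. Lift a nonzero element of one line of $J/J^2$ to $J$, and let $y_0$ be the sum of its $\rho$-orbit. Then $y_0^j$ spans $(J^j/J^{j+1})^\rho$ for each $j$. As $\bigcap_jJ^j=0$, the ring $H^\rho$ embeds in $k[[y_0]]$. The argument for $\lambda$ is the same.

(b) Let $d$ be the order of $\rho$ on $K$. Since $H$ has rank $n$ over $H^\rho$, the field $Q^\rho$ has degree $nd$ over $K^\rho$. So $K\ot_{K^\rho}Q^\rho$ is a reduced commutative subalgebra of $M_n(K)$ of dimension $nd$, and $d=1$. The Skolem-Noether theorem gives $u$, and the double centralizer theorem gives $Q^\rho=K(u)$. The same holds for $\lambda$. The last claim follows from \eqref{Ewind}.

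(c) If $H$ acts on $\Lambda_i/\Lambda_{i+1}$ by $\eta$, then it acts on $u\Lambda_i/u\Lambda_{i+1}$ by $\eta\circ\rho=\eta\chi$. Similarly for $u'$.

(d) As $\lambda$ commutes with $\rho$, the element $\lambda(u)u^{-1}$ lies in $K$, and it is a root of unity. By (c), the order of $u$ in $k((y_0))$ is $1$ modulo $n$. Since $q^n=1$, comparing leading terms gives $\lambda(u)=qu$.
\end{proof}

Fix this $q$, let $m$ be its order, and write $n=m\ell r$, with $r$ a power of $p$ and $p\nmid\ell$. Put $U=u^m$ and $U'=u'^m$. By part (d),
$$F:=Q^\rho\cap Q^\lambda=K(U)=K(U'),\qquad[F:K]=\ell r .$$
Since $U^{\ell r}\in K$, the extension $F/K$ is the compositum of a cyclic extension and a simple purely inseparable one. So it has just one intermediate field of each degree dividing $\ell r$.

\begin{lemma}\label{Hd}
For $d\mid\ell r$, the automorphisms $\rho^{md}$ and $\lambda^{md}$ have the same fixed ring $H_d$. It is a Hopf subalgebra satisfying \Hyp, of PI-degree $md$. The data $\chi,\rho,\lambda,u,u',q$ for $H$ serve also for $H_d$.
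\end{lemma}

\begin{proof}
Both fixed rings are the centralizer in $H$ of $K(U^d)=K(U'^d)$. This ring is prime of PI-degree $md$ and finite over $Z$. It is a Hopf subalgebra by \eqref{Ewind}; compare \cite[Lemma 4.3]{GZ}. As $H$ is projective over $H_d$, the trivial $H_d$-module has projective dimension at most one, so $H_d$ is hereditary \cite[\S2.4]{LL}. Finally, $y_0\in H_d$ acts nontrivially on the nonsplit extension of $k$ by $\chi$, which therefore remains nonsplit over $H_d$.
\end{proof}

Let $Q_1$ be the quotient ring of $H_1$, and $B=H\cap F$ the center of $H_1$. Suppose a character of $H$ lies over a point $\alpha$ of the curve $\operatorname{Spec}B$. Since $\chi|_B=\eps$, all factors of its chain lie over $\alpha$. So $\alpha$ is totally ramified over $K$, and the chain is also the chain of $H_1$ at $\alpha$, which a local parameter of $B$ shifts by $m$ steps. Lemma \ref{inner}(c) now gives
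\begin{equation}\label{Eord}\tag{E2.3.1}
\ord_\alpha U\equiv\ord_\alpha U'\equiv1\pmod{\ell r}.
\end{equation}

Since $\Delta(B)$ lies in the commutative domain $H^\lambda\ot H^\rho$, the map $\Delta$ extends from $Q$ to the quotient ring of $H\ot H$. Let $F_2=\Fract(B\ot B)$, and let $Q_1^{(2)}$ be the quotient ring of $H_1\ot H_1$. Its center is $F_2$.

\begin{lemma}\label{central}
{\rm(a)} $B$ is a Hopf subalgebra. So either $B=k[x]$ with $x$ primitive, or $B=k[x^{\pm1}]$ with $x$ grouplike.

{\rm(b)} An element of $Q_1^{(2)}$ which commutes with $\Delta(H_1)$, and is fixed by $\id\ot\rho$ and $\rho\ot\lambda^{-1}$, lies in $F_2$.
\end{lemma}

\begin{proof}
By \eqref{Ewind}, the elements $\Psi_0=u\ot u'^{-1}$ and $\Psi_1=\Delta(u)(1\ot u)^{-1}$ centralize $\Delta(H_1)$, and $\Psi_1\Psi_0=q\Psi_0\Psi_1$. So the $m^2$ monomials $\Psi_0^i\Psi_1^j$ with $0\le i,j<m$ are independent over $F_2$.

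Let $d$ be the degree of the field $F_2\Delta(B)$ over $F_2$. The simple algebra $F_2\Delta(Q_1)$ has dimension $m^2d$, so its centralizer in $Q_1^{(2)}$ has dimension $m^2/d$. Thus $d=1$, that is, $\Delta(B)\subseteq B\ot B$. Since $S$ preserves the center of $H_1$, (a) follows. We also see that $\Delta(Q_1)$, $\Psi_0$ and $\Psi_1$ generate $Q_1^{(2)}$ over $F_2$. An element as in (b) commutes with all of them.
\end{proof}

We call the two cases of (a) \emph{additive} and \emph{multiplicative}.

\begin{subsec}\label{X}
Suppose $m>1$. For a character $\eta$, the $\eta$-primitive elements of $H^\circ$, modulo $k(\eps-\eta)$, form $\Ext^1_H(k,\eta)$. This is zero unless $\eta=\chi$. Conjugation by $\chi$ acts on $\Ext^1_H(k,\chi)$ by $q\ne1$. So there is a $\chi$-primitive $X\in H^\circ$ with $X(y_0)\ne0$ and $\chi X=qX\chi$. It vanishes on $J^2$.
\end{subsec}

\section{The subalgebra $H_1$}\label{sec3}

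\begin{proposition}\label{H1}
If $m=1$, then $H_1=B$. If $m>1$, then $H_1$ is some $T(q,R_1)$ in the additive case, and some $L(q,w)$ in the multiplicative case.
\end{proposition}

\begin{proof}
We may assume that $H=H_1$ and $m>1$. Let $H_{ij}$ be the subspace on which $\lambda$ and $\rho$ act by $q^i$ and $q^j$. As $Q=\bigoplus Fu^iu'^j$, each $H_{ij}$ is a free $B$-module of rank one. By \eqref{Ewind}, $\Delta(H_{ij})\subseteq\sum_sH_{is}\ot H_{sj}$.

Let $\pi$ be the map onto the Hopf quotient $\overline H=H/B^+H=H/J^m$, of dimension $m^2$. Its dual contains $\chi$ and $X$. The element $X^m$ is primitive, hence zero by \S\ref{X}. So $\overline H{}^*$ is a Taft algebra, and therefore so is $\overline H$. Thus $\pi(H_{11})$ is spanned by a grouplike element $\bar g$, and $\pi(H_{10})$ by a $\bar g$-primitive element $\bar y$.

For $W$ one of the left coideals $k$, $k\bar g$, $k+k\bar y$, put
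$$M(W)=\{h\in H\mid(\id\ot\pi)\Delta(h)\in H\ot W\}.$$
This is a left coideal and a saturated $B$-submodule, stable under $\lambda$ and $\rho$. So it is a sum of some of the $H_{ij}$, and $\pi$ maps it into $W$. Hence $M(k)=B$, and the Galois property shows that $M(W)$ has rank $\dim W$. Therefore $H_{11}$ and $B\oplus H_{10}$ are left coideals.

Choose generators $g$ of $H_{11}$, with $\eps(g)=1$, and $y$ of $H_{10}$. Then $\Delta(g)\in Bg\ot Bg$, and the antipode axiom shows that $g$ is a unit. So $\Delta(g)(g\ot g)^{-1}$ is a unit of $B\ot B$, and the counit axiom shows that $g$ is grouplike. Next,
$$\Delta(y)=c\,(y\ot1)+c'(g\ot y)\qquad\text{with }c,c'\in B\ot B .$$
Write the group law of $\operatorname{Spec}B$ multiplicatively. Then $c(x_1,1)=1$ and
$$c(x_1x_2,x_3)\,c(x_1,x_2)=c(x_1,x_2x_3).$$
Setting $x_3=x_2^{-1}$ shows that $c$ is a unit, so $c=1\ot\gamma_0$ with $\gamma_0\in B$ grouplike. Symmetrically, $c'=\gamma_0'\ot1$. After replacing $y$ by $\gamma_0^{-1}y$ and $g$ by $\gamma_0^{-1}\gamma_0'g$, the element $y$ is $g$-primitive. Also $gy=qyg$, since $y\in Fu$.

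Now $g^m\in B$ is grouplike, and $y^m\in B$ is $g^m$-primitive. The latter has a simple zero at the identity, because $y$ spans $(J/J^2)^\rho$. After scaling $y$, and possibly inverting $x$, we obtain the relations of Construction \ref{conbase}. The Dedekind domain $B[y]$ must equal $H^\rho$, which is integral over it with the same quotient field. Finally, $H=\bigoplus_jH^\rho g^j$.
\end{proof}

\section{The subalgebra $H_\ell$}\label{sec4}

Fix a primitive $m\ell$-th root of unity $\zeta$ with $\zeta^\ell=q$.

\begin{proposition}\label{Hl}
Suppose $\ell>1$.
\begin{enumerate}
\item[(a)] In the additive case, $H_\ell$ contains a grouplike element $v$ with $\chi(v)=\zeta$, $v^\ell=g$, $vx=\zeta^mxv$ and $vy=\zeta yv$. {\rm(}For $m=1$, read $g=1$ and $y=x$.{\rm)}
\item[(b)] In the multiplicative case, $\ell=2$, and $H_\ell$ is the infinite dihedral group algebra or some $D(m,d,\xi)$.
\end{enumerate}
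\end{proposition}

\begin{proof}
We may assume that $H=H_\ell$. The Kummer generators $U$ and $U'$ of $F$ agree modulo $K^\times$, by \eqref{Eord} at the identity. So $\rho^m=\lambda^m$, and the eigenspaces of $\rho^m$ are subcoalgebras.

Each eigenspace of $\rho$ in $Q$ is spanned over $K(u)$ by a unit. Hence the $B$-module $\{h\in H\mid\rho(h)=\lambda(h)=\zeta h\}$ has rank at most one. It is not killed by $\eps$, as one sees in $H/J$. Let $v$ be a generator with $\eps(v)=1$, and put $\theta(h)=vhv^{-1}$. Then $\theta(U)=\zeta^mU$, so $\theta$ induces an automorphism of order $\ell$ of $B$, the integral closure of $Z$ in $F$. Write
$$\Delta(v)=\Omega\,(v\ot v),\qquad\Omega\in Q_1^{(2)} .$$
By \eqref{Ewind}, $\Omega$ is fixed by $\lambda\ot\id$, $\id\ot\rho$ and $\rho\ot\lambda^{-1}$. Moreover
\begin{equation}\label{EOm}\tag{E4.1.1}
\Omega\cdot(\theta\ot\theta)\Delta(h)=\Delta(\theta h)\cdot\Omega\qquad(h\in Q_1).
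\end{equation}
In particular, $\theta$ is a Hopf automorphism of $B$. So $\theta(x)\in k^\times x$ in the additive case, while $\ell=2$ and $\theta(x)=x^{-1}$ in the multiplicative case. If $m>1$, comparing eigenvalues gives $\theta(y)=\mu y$ and $\theta(g)=\mu'g$ with $\mu,\mu'\in F$, and also $v^\ell\in Bg$.

Consider the additive case with $m>1$. Here $\mu^m=\theta(f_{R_1})/f_{R_1}$ has only simple zeros and poles, so $\mu$ is constant. Also $\mu'^m=1$, and applying $\eps$ to $vg=\mu'gv$ gives $\mu'=1$. Thus $\theta$ is a Hopf automorphism of $H_1$. The same is true, in both cases, when $m=1$. Then $\Omega\in F_2$ by Lemma \ref{central}(b). So $\Delta(v)\in Bv\ot Bv$, and $v$ is grouplike by the argument used for $g$ above.

Now $v$ acts by $\zeta^i$ on the $i$-th factor of the chain of $k$, and in the additive case $y$ shifts that chain by one step. This gives $\theta(y)=\zeta y$, and (a) follows. In the multiplicative case with $m=1$, the element $v^2$ is a power of $x$ fixed by $\theta$. So $v^2=1$, and $H$ is the dihedral group algebra.

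There remains the case $H_1=L(q,w)$ with $m>1$ and $\ell=2$. Here $\mu^m=-x^{-w}$ and $\mu'^m=x^{-2w}$. So $w=md$, and with $s=x^d$ we get $\mu=\xi s^{-1}$, where $\xi^m=-1$. Applying $\eps$ as before gives $\mu'=s^{-2}$. Write $v^2=Pg$ with $P\in B$. Computing $\theta^2(y)$ in two ways gives $\xi^2=q$, so $\xi$ has order $2m$.

The invariance of $\Omega$ means that $\Omega=\sum_{i=0}^{m-1}\Omega_i\varpi^i$, with $\varpi=a^{-1}b$ and $\Omega_i\in F_2$. For $h=y$, equation \eqref{EOm} reads $\Omega(s_1s_2a+b)=s_1(a+b)\Omega$. Hence
\begin{equation}\label{Erec}\tag{E4.1.2}
s_1(q^is_2-1)\,\Omega_i=(s_1-q^{i-1})\,\Omega_{i-1}\qquad(0<i<m).
\end{equation}
The component of $\Delta(v)$ in $Bv\ot Bv$ is $\Omega_0(v\ot v)$. So $\Omega_0\in B\ot B$ and $\Omega_0(x,1)=\Omega_0(1,x)=1$. Coassociativity gives
$$\Omega_0(x_1x_2,x_3)\,\Omega_0(x_1,x_2)=\Omega_0(x_1,x_2x_3)\,\Omega_0(x_2,x_3).$$
Taking $x_3=x_2^{-1}$ shows that $\Omega_0$ divides a nonzero Laurent polynomial in $x_2$. With the normalization, this forces $\Omega_0=1$. Thus \eqref{Erec} determines $\Omega$. It applies equally to the algebras of Construction \ref{conD}.

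Next, $\Delta(P)/(P\ot P)=\Omega\cdot(\theta\ot\theta)(\Omega)$ is a rational function of $s_1,s_2$ depending only on $\xi$. Computing it in $D(m,2,\xi)$ shows that $P=m^{-1}x^j(1+s+\dots+s^{m-1})$ for some $j$. The equation $\theta(v^2)=v^2$ gives $2j=-(m+1)d$. So $(m+1)d$ is even, and \eqref{ED} holds.

We may now identify $Q=Q_1\oplus Q_1v$ with the quotient ring of $D(m,d,\xi)$, compatibly with $\Delta$. By \eqref{Erec}, the terms $\Omega_i\varpi^i(v\ot v)$ are pure tensors $v_i'\ot v_i$, and both families $v_i'$ and $v_i$ are linearly independent. So these elements lie in $H$. The identity $1=\sum_iS(v_i')v_i$ shows that the odd part of $H$ is $\sum_iH_1v_i$. The same holds in $D(m,d,\xi)$, and so the two algebras coincide.
\end{proof}

\section{The subalgebra $H_r$ in general}\label{sec5}

Through Section \ref{sec8} we assume that $r>1$. The letters $M,N$ denote powers of $p$. The field $F$ is purely inseparable of degree $N$ over the center of the quotient ring of $H_N$. So the center of $H_N$ is the ring $B^N$ of $N$-th powers.

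\begin{lemma}\label{step}
Let $N<r$. There is $t\in H_{pN}$ with $\lambda^{mN}(t)=t+1$, and any such $t$ has the following properties.
\begin{enumerate}
\item[(a)] $H_{pN}=\bigoplus_{i=0}^{p-1}H_Nt^i$, and $\delta_N=[t,-]$ preserves $H_N$.
\item[(b)] $\delta_N(b^N)=\delta(b)^N$ for $b\in B$, where $\delta$ is the derivation of $F$ with $\delta(U')=U'$.
\item[(c)] The element $\gamma=\delta(U)/U$ is grouplike, and $\partial_{\gamma^N}t$ is a $\gamma^N$-cocycle in $H_N\ot H_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $H_{pN}$ is Galois over the commutative ring $H^\lambda$, so the trace map is onto. Hence the trace $(\sigma-1)^{p-1}$ of $\sigma=\lambda^{mN}$ takes the value $1$ on $H_{pN}$. This gives $t$. Part (a) follows by applying powers of $\sigma-1$.

Since $\sigma$ is conjugation by $U'^N$, we have $\delta_N(U'^N)=U'^N$. This gives (b), as $U'$ is not a $p$-th power by \eqref{Eord}. In the same way, $\sigma'=\rho^{mN}$ satisfies $\sigma'(t)=t+\gamma^N$, and in particular $\gamma\in B$.

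Put $\tau=\Delta(t)-t\ot1-\gamma^N\ot t$, and use \eqref{Ewind} three times. First, $\tau$ is fixed by $\sigma\ot\id$, so $\tau\in H_N\ot H_{pN}$. Second, the equation $(\sigma'\ot\id)\Delta(t)=(\id\ot\sigma)\Delta(t)$ shows that $\id\ot\sigma$ fixes $\tau$, so $\tau\in H_N\ot H_N$. Third, $\Delta\sigma'(t)=(\id\ot\sigma')\Delta(t)$ shows that $\gamma^N$ is grouplike. The cocycle identity is coassociativity.
\end{proof}

Let $R$ be the set of zeros of the vector field $\delta$ on $\operatorname{Spec}B$.

\begin{lemma}\label{first}
With a suitable choice of generators, one of the following holds.
\begin{enumerate}
\item[(a)] $H_1=T(q,R)$ and $\delta(x)=f_R$.
\item[(b)] $p=2$, $m>1$, $H_1=T(q,R_1)$, and $\delta(x)=f_R=f_{R_1}+cf_{R_1}^2$ with $c\ne0$.
\item[(c)] $H_1=L(q,w)$, $\gamma=g^{\pm m}$, and $\delta(1-\gamma^{-1})=1-\gamma^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{step}(c), $\Delta\delta=(\delta\ot\id+\gamma\ot\delta)\Delta$ on $B$. By \eqref{Eord}, $\delta$ has a simple zero at the identity, with eigenvalue $1$ on the cotangent space. In the additive case, $\delta(x)$ is therefore primitive with linear coefficient $1$, so $\delta(x)=f_R$. In the multiplicative case, $\delta(x)/x$ is a nonzero multiple of $1-\gamma$. So the exponent of $x$ in $\gamma$ is prime to $p$, and $\delta(1-\gamma^{-1})=1-\gamma^{-1}$. If $m=1$, we finish by taking $y=f_R$, respectively $g=\gamma^{-1}$ and $y=1-g$.

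Let $m>1$. Average $t\in H_p$ over the group of order $m^2$ generated by $\lambda^p$ and $\rho^p$. Then $[t,y]=\mu y$ with $\mu\in B$, and $[t,g]\in Bg$. Moreover
$$\partial_\gamma t=\tau_0+\sum_{j=1}^{m-1}c_ja^{m-j}b^j\qquad\text{with }\tau_0,c_j\in B\ot B .$$
Expand $[\Delta(t),a+b]=\Delta(\mu)(a+b)$ and use \S\ref{omega}. We find $C\in B\ot B$ such that
$$\partial_\gamma t=\tau_0+C\omega,\qquad\Delta(\mu)=\mu\ot1+C\,(g^m\ot y^m).$$

Now use the cocycle identity. Its coefficient of $y^{m-1}g\ot y\ot1$ gives $C\ot1=(\id\ot\Delta)(C)$, so $C=C_0\ot1$. Its coefficient of $1\ot y^{m-1}g\ot y$ then gives $\Delta(C_0)(g^m\ot1)=\gamma\ot C_0$. So $C_0=c\,\gamma g^{-m}$ with $c\in k$, and
$$\Delta(\mu)=\mu\ot1+c\,\gamma\ot y^m .$$
Applying $\eps\ot\id$ gives $\mu=\eps(\mu)+cy^m$. Substituting back shows that $c=0$ or $\gamma=g^m$. The eigenvalue at the identity gives $m\eps(\mu)=1$, so
$$\delta(y^m)=y^m+mc\,y^{2m}.$$
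In the additive case the left side is $f_R$, which is primitive. So $c=0$ or $p=2$, and we have (a) or (b). In the multiplicative case with $c=0$, the elements $1-g^m$ and $g^m(1-\gamma)$ are proportional, so $\gamma=g^{-m}$.
\end{proof}

\begin{lemma}\label{exclude}
In case {\rm(a)}, $R$ is stable under the $\ell$-th roots of unity. In case {\rm(b)}, $\ell r=2$. In case {\rm(c)}, $\ell=1$.
\end{lemma}

\begin{proof}
Suppose $\ell>1$. The automorphism $\theta$ of Section \ref{sec4} commutes with $\delta$ on $F=K(U')$, since both are $K$-linear and have $U'$ as an eigenvector. This proves the first claim. It also proves the third, because $(1-\gamma)x\frac d{dx}$ is not invariant under inversion.

In case (b), $S$ is the identity on $B$. So $\rho^m=\lambda^m$ by Lemma \ref{inner}(b), and $\chi^m$ is central in $H^\circ$. We use \S\ref{X} repeatedly. The element $X^m$ is $\chi^m$-primitive, so $X^m=c'(\eps-\chi^m)$ with $c'\in k$. With $t$ as in the last proof,
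$$X^m(t)=(X^{m-1}\ot X)(c\,\omega)=c\,(1-q)^{-1}X^{m-1}(y^{m-1}g)\,X(y)\ne0 .$$
Hence $c'\ne0$.

Form the cocycle $\omega$ from $\chi,X$ in place of $g,y$. Since $\Ext^2_H(k,\chi^m)=0$, it equals $\partial_{\chi^m}Y$ for some $Y\in H^\circ$. Then $\chi Y\chi^{-1}-Y$ is $\chi^m$-primitive, hence a multiple of $\eps-\chi^m$. It must be zero, as $\chi^m$ is central and $p\nmid m$. By \eqref{Eom},
\begin{align*}
\partial_{\chi^{m+1}}[Y,X]&=c'\bigl(X\chi^m\ot(\eps-\chi^m)-(\eps-\chi^m)\chi\ot X\bigr)\\
&=-c'\,\partial_{\chi^{m+1}}\bigl(X(\eps+\chi^m)\bigr).
\end{align*}
So $[Y,X]+c'X(\eps+\chi^m)$ is a multiple of $\eps-\chi^{m+1}$. It is zero, because conjugation by $\chi$ multiplies it by $q$. Since $X^m$ is central,
$$0=[Y,X^m]=-mc'^2(\eps-\chi^{2m}).$$
Thus $n\mid2m$.
\end{proof}

\begin{subsec}\label{models}
Let us identify these data in the examples. In Constructions \ref{conT} and \ref{conL}, the character $\chi$ agrees with $\eps$ on $x$, kills $y$, and sends $g$ to $q$. It sends $e_1$ to $1$, except in $L^-$, where $e_{1/m}\mapsto1$. In Construction \ref{conE} it is given by the same values on $x,y,g$, with $t\mapsto1$. Indeed, in each case there is an extension of $k$ by this character on which $y$ acts nontrivially.

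Since $\rho(y)=y$ and $\lambda(y)=qy$, the parameter $q$ is the one in Lemma \ref{inner}. The fixed ring $H_1$ of $\lambda^m$ is the subalgebra from Construction \ref{conbase}. The algebras $T$, $E$ and $L^\pm$ fall under cases (a), (b) and (c) of Lemma \ref{first} respectively, with the same parameters. For the sign, note that $\delta$ fixes $1-g^m$ in $L^-$, and fixes $v^m=g^{-m}-1$ in $L^+$.

In each example, the element $t$ of Lemma \ref{step} can be chosen with $t^p=t$. Take $t_N$ in $T$, take $t$ in $E$, and in $L^\pm$ use the formula for $t_N$, with $j'=j$ in $L^-$. We write $t_N$ for this choice in all cases.
\end{subsec}

\section{The algebra structure of $H_r$}\label{sec6}

In this section $H=H_r$. Then $Z=B^r$, and we identify the maximal ideals of $Z$ with the points of $\operatorname{Spec}B$.

\begin{lemma}\label{local}
{\rm(a)} At a point $\alpha\in R$, every local $H_1$-lattice in $V$ is an $H$-lattice, and $\ord_\alpha U'\equiv1\pmod r$.

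{\rm(b)} At a point $\alpha\notin R$, all the $H_N$ are Azumaya, and $\ord_\alpha U'\equiv0\pmod r$.

{\rm(c)} Modulo $K^\times$, the element $U'$ equals $f_R$ in the additive case, and $1-\gamma^{-1}$ in the multiplicative case.
\end{lemma}

\begin{proof}
(a) The chain of $H$ is part of the chain of $H_1$, and it is stable under $u'$ and $K^\times$. At $\alpha$, the vector field $\delta$ has a simple zero with eigenvalue $1$. So $\delta(U')=U'$ gives $\ord_\alpha U'\equiv1\pmod p$. Hence the chain of $H$ is stable under $F^\times$. This suffices if $H_1$ is Azumaya at $\alpha$. Otherwise $y^m$ vanishes at $\alpha$, and $g^{-1}y$ shifts the chain of $H_1$ by one step. As $u'\in F^\times g^{-1}y$, the two chains again coincide.

In cases (a) and (c) of Lemma \ref{first}, the factors of this chain are characters, and \eqref{Eord} applies. In case (b) we have $r=2$, and the congruence has already been proved.

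(b) The algebra $H_1$ is Azumaya at $\alpha$, because $y^m$ does not vanish there. Suppose the same holds for $H_N$, and let $\mathfrak p$ be the maximal ideal of $B^{pN}$ under $\alpha$. Then $H_N/\mathfrak pH_N$ is a matrix ring over $k[z]/(z^p)$, where $z$ is a local parameter of $B^N$, and $\delta_N(z)$ is a unit.

Consider a nonzero ideal of $H_{pN}/\mathfrak pH_{pN}$. Taking commutators with $z$ lowers the degree in $t$, so the ideal meets $H_N/\mathfrak pH_N$. It then contains $z^{p-1}$, and taking commutators with $t$ shows that it contains $1$. So $H_{pN}$ is Azumaya at $\alpha$. Finally, $U'$ preserves the chain of $H$, which is a single $K^\times$-orbit.

(c) The additive case follows from (a) and (b). In the multiplicative case they allow us to take, modulo $K^\times$,
$$U'=x^j(1-\gamma^{-1}),\qquad U=S(U')=x^{-j}(1-\gamma).$$
Here $p\mid j$, because $\delta(U')=U'$.

Let $\Phi$ be the centralizer of $\Delta(H)$ in $F_2$. It is a field containing the field $F_2^r$ of $r$-th powers. By \eqref{Ewind}, it also contains $\psi=U\ot U'^{-1}$ and
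$$\phi=\Delta(U')(U'\ot1)^{-1}=x_2^j-x_1^{-j}\psi^{-1}.$$
The simple ring $\Delta(Q)\ot_{\Delta(K)}\Phi$ embeds in the quotient ring of $H\ot H$, so $[F_2:\Phi]\ge[F:K]=r$. As $[F_2:F_2^r]=r^2$ and $\psi$ is not a $p$-th power, we get $\Phi=F_2^r(\psi)$.

Suppose $r\nmid j$, and let $N$ be the largest power of $p$ dividing $j$. Then $p\le N<r$. The elements $1,\psi^{-1},\dots,\psi^{1-N}$ span $\Phi$ over $F_2^r(\psi^N)$, and they are independent over the larger field $F_2^N$. The formula for $\phi$ therefore gives $x_2^j\in F_2^r(\psi^N)$. Taking $N$-th roots, $x_2^{j/N}\in F_2^p(\psi)$. Then $dx_2$ and $d\psi$ are proportional, contrary to $\partial\psi/\partial x_1\ne0$.
\end{proof}

\begin{lemma}\label{alg}
{\rm(a)} Two Hopf algebras satisfying \Hyp\ with $\ell=1$, and with the same $r$, $H_1$ and $\delta$, are isomorphic as algebras by a map which fixes $H_1$ pointwise and commutes with $\rho$ and $\lambda$.

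{\rm(b)} The algebra automorphisms of $H_N$ fixing $H_1$ pointwise are the conjugations by elements of $F^\times$ with divisor supported in $R$. These extend to $H$ and commute with $\rho$ and $\lambda$.
\end{lemma}

\begin{proof}
(a) For both algebras, $V$ is the simple $Q_1$-module and $K=F^r$. Identifying the two modules makes the algebras into orders in one ring $\End_K(V)$. Their chains agree at the points of $R$, and at almost all other points. At each remaining point they differ by an element of $F^\times$. Since $B$ is a principal ideal domain, we can change the identification by one element of $F^\times$ so that all the chains agree. The orders are then equal.

The element $u'$ lies in $F^\times g^{-1}y$, and $u'^m$ is prescribed modulo $K^\times$ by Lemma \ref{local}(c). As $F^\times/K^\times$ has exponent $r$, prime to $m$, this determines $u'$ modulo $K^\times$. Lemma \ref{inner}(b) then determines $u$.

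(b) Such an automorphism is conjugation by some $b\in F^\times$, by the Skolem-Noether theorem. By Lemma \ref{local}(b), $N\mid\ord_\alpha b$ for $\alpha\notin R$. Dividing by an $N$-th power, which is central for $H_N$, we may make the divisor of $b$ supported in $R$. Any such $b$ preserves all the chains of $H$, and commutes with $u$ and $u'$.
\end{proof}

By Lemma \ref{first} and \S\ref{models}, we may thus take the algebra underlying $H_r$ to be that of one of the examples, with the same $H_1$, $\rho$ and $\lambda$. From now on, $\Delta$ denotes the comultiplication of the example, and $\Dt$ that of the given Hopf algebra.

\begin{lemma}\label{diff}
Suppose $N<r$ and $\Dt=\Delta$ on $H_N$. Then $\tau=\Dt(t_N)-\Delta(t_N)$ is a $\gamma^N$-cocycle in $B\ot B$ which commutes with $\Delta(H_N)$.
\end{lemma}

\begin{proof}
It is a cocycle by Lemma \ref{step}(c), and it commutes with $\Delta(H_N)$ because $[t_N,H_N]\subseteq H_N$. The elements $\rho(t_N)-t_N$ and $\lambda(t_N)-t_N$ are fixed by $\lambda^{mN}$, so they lie in $H_N$. By \eqref{Ewind}, $\tau$ is then fixed by $\id\ot\rho$, $\lambda\ot\id$ and $\rho\ot\lambda^{-1}$. In particular $\tau\in H_1\ot H_1$, and Lemma \ref{central}(b) applies.
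\end{proof}

\section{$r>1$ and $B=k[x^{\pm1}]$}\label{sec7}

\begin{theorem}\label{mult}
If $r>1$ and $B=k[x^{\pm1}]$, then $H\cong L^\pm(q,w,r)$ for some $w$ and some choice of sign.
\end{theorem}

\begin{proof}
By Lemma \ref{exclude}, $H=H_r$. Suppose that $\Dt=\Delta$ on $H_N$, where $N<r$. We change the identification with the example so that the same holds on $H_{pN}$.

Let $\tau$ be as in Lemma \ref{diff}, and put $t=t_N$ and $\Gamma=\gamma^N$. As $B$ is cosemisimple, $\tau=\partial_\Gamma\phi$ for some $\phi\in B$. We claim that $\phi\in B^N$. Suppose that $\phi\in B^M$ with $M<N$. Then
$$0=[\Delta(t_M),\tau]=(\delta_M\ot\id+\gamma^M\ot\delta_M)(\partial_\Gamma\phi)=\partial_{\gamma^{M+N}}(\delta_M\phi).$$
So $\delta_M\phi$ is a multiple of $1-\gamma^{M+N}$. With $z=x^M$, the derivation $\delta_M$ of $B^M$ is a nonzero multiple of $(1-\gamma^M)z\frac d{dz}$. Hence $z\,d\phi/dz$ is a multiple of $1+\gamma^M+\gamma^{2M}+\dots+\gamma^N$. It has no constant term, so it is zero, and $\phi\in B^{pM}$. This proves the claim.

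Put $t'=t-\phi$. It induces the same derivation on $H_N$ as $t$ does. If we write $\Delta(t)=t\ot1+\Gamma\ot t+\tau_1$, then $\Dt(t')=t'\ot1+\Gamma\ot t'+\tau_1$. The same formula defines a comultiplication on the Ore extension $H_N[T;\delta_N]$. There $\partial_{\Gamma^p}(T^p-T)$ has total degree less than $p$ in $T\ot1$ and $1\ot T$. It vanishes under $T\mapsto t$, so it is zero. Substituting $T\mapsto t'$, we see that $t'^p-t'=-\cE(\phi)\in B$ is $\Gamma^p$-primitive. It is therefore a multiple of $1-\Gamma^p$.

We may add $c(1-\Gamma)$ to $\phi$, for any $c\in k$. Since $\delta_N\Gamma=\Gamma^2-\Gamma$, the element $t+(1-\Gamma)$ is conjugate to $t$, and so $\cE(1-\Gamma)=0$. Hence
$$\cE\bigl(c(1-\Gamma)\bigr)=(c^p-c)(1-\Gamma^p).$$
A suitable $c$ thus gives $t'^p=t'$. Now $t\mapsto t'$ extends the identity of $H_N$ to a Hopf isomorphism $(H_{pN},\Delta)\to(H_{pN},\Dt)$. By Lemma \ref{alg}(b), it extends to an algebra automorphism of $H$ commuting with $\rho$ and $\lambda$. This completes the induction.
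\end{proof}

\section{$r>1$ and $B=k[x]$}\label{sec8}

Here $\gamma=1$. We compare $H_r$ with an example $T(mr,q,R,\beta)$ or $E(q,R_1,c,\beta)$. The characters of $H_r$ that agree with $\eps$ on $H_1$ are the powers of $\chi^m$. So after composing with a power of $\lambda^m$, we may assume that $\Delta$ and $\Dt$ have the same counit. Put $f=f_R$.

\begin{lemma}\label{vanish}
The cocycle $\tau$ of Lemma {\rm\ref{diff}} satisfies $\cE(\tau)=0$ and has total degree less than $N|R|$. If it vanishes on $R\times R$, then it is zero.
\end{lemma}

\begin{proof}
Since $\tau$ commutes with $\Delta(t_M)$ for $M<N$, its weights are multiples of $N$, by \eqref{Ewt}. That formula also holds in Construction \ref{conE}. Both $\Delta(t_N)$ and $\Dt(t_N)$ equal their $p$-th powers, so $\cE(\tau)=0$ by \eqref{Jac}.

Consider the automorphism of $B[z]/(z^r)$ which multiplies elements of weight $i$ by $(1+z)^i$. By \eqref{Ewt}, the derivation occurring in $\cE$ is its coefficient of $z^N$, taken on $B\ot B$. The automorphism sends $x$ to $x+f^{-1}(zf(x))$, where $f^{-1}$ is the compositional inverse power series. For $i>0$, the coefficient of $z^i$ here has degree at most $i|R|$. So the derivation raises total degree by at most $N|R|-1$. Then $\cE(\tau)=0$ gives
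$$p\deg\tau\le\deg\tau+(p-1)(N|R|-1),$$
which is the bound.

Write $\tau=\sum_{0\le i,j<r}(f^i\ot f^j)z_{ij}$ with $z_{ij}\in B^r\ot B^r$. Only terms with $N\mid i+j$ occur. If $\tau$ vanishes on $R\times R$, then so does $z_{00}$, which therefore lies in the ideal generated by $f^r\ot1$ and $1\ot f^r$. Hence $\tau\in(f\ot1,1\ot f)^N$. Now $B\ot B$ is free over $k[f]\ot k[f]$ on the monomials $x_1^ix_2^j$ with $i,j<|R|$, compatibly with degrees. So nonzero elements of this ideal have degree at least $N|R|$.
\end{proof}

\begin{lemma}\label{bilinear}
Take $N=1$. Then $\tau$ restricts to a $2$-cocycle $R\times R\to\FF_p$ whose class contains a bilinear form. If $p=2$, every bilinear form $\beta$ in this class has $\dot\beta=0$.
\end{lemma}

\begin{proof}
The derivation in $\cE$ vanishes on $R\times R$, so $\tau^p=\tau$ there. Also $\tau(x,0)=\tau(0,x)=0$, by the counit axiom. Put $P(x)=\sum_{i=1}^{p-1}\tau(ix,x)$. This is the $p$-th power map of the central extension of $(k,+)$ by $(k,+)$ defined by $\tau$. It has no constant or linear term. The substitutions $(x_1,x_2)\mapsto(ix,x)$ commute with the derivations, so $\cE(P)=0$.

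Let $p$ be odd. The $p$-th power map of the extension is then a homomorphism, so $P$ is additive, and hence $\delta(P)=0$. Thus $P^p=P$, and $P=0$. A central extension of $R$ by $\FF_p$ of exponent $p$ is given by a bilinear cocycle.

Let $p=2$. Every class in $H^2(R,\FF_2)$ contains a bilinear form $\beta$, and $\beta(x,x)$ agrees with $P$ on $R$. Both polynomials have degree at most $|R|$, so they differ by a scalar multiple of $f$. Neither has a linear term, so they are equal. By \S\ref{interp}, $0=\cE(P)=\dot\beta f^2$.
\end{proof}

\begin{theorem}\label{add}
If $r>1$ and $B=k[x]$, then $H$ is some $T(n,q,R,\beta)$ or some $E(q,R_1,c,\beta)$.
\end{theorem}

\begin{proof}
For a function $\nu:R\to\ZZ/r$, let $\sigma_\nu$ be conjugation by $\prod_\alpha(x-\alpha)^{\nu(\alpha)}$. By Lemma \ref{alg}(b), these are all the automorphisms of $H_r$ fixing $H_1$ pointwise. They form a finite $p$-group.

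Suppose we are in case (b) of Lemma \ref{first}, so that $H=H_2$. Start from the example with $\beta=0$. The map $\sigma_\nu$ adds $\sum_\alpha\nu(\alpha)f/(x-\alpha)$ to $t$, and this polynomial restricts to $\nu$ on $R$. So $\sigma_\nu$ changes $\tau|_{R\times R}$ by the coboundary of $\nu$. By Lemma \ref{bilinear}, we can arrange that $\tau|_{R\times R}$ is a bilinear form $\beta$ with $\dot\beta=0$. Lemma \ref{vanish}, applied to the example $E(q,R_1,c,\beta)$, now shows that the comultiplications agree.

Suppose we are in case (a). We first deal with $\ell$. If $\ell>1$, conjugation by the grouplike element $v$ of Proposition \ref{Hl} is a Hopf automorphism $\theta$ of $(H_r,\Dt)$. Let $\theta_0$ be the algebra automorphism with $x\mapsto\zeta^mx$, $y\mapsto\zeta y$ and $e_j\mapsto e_j$. Both have order $m\ell$, as does their common restriction to $H_1$. By the Schur-Zassenhaus theorem, they are conjugate under some $\sigma_\nu$. So we may assume that $\theta=\theta_0$. Adjusting the counit by a power of $\lambda^m$ does not disturb this.

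The characters of $H_r$ are indexed by pairs $(\alpha,j)\in R\times\ZZ/mr$, where $x\mapsto\alpha$ and $e_j\mapsto1$. Their product with respect to $\Dt$ is known on $H_1$, and multiplication by $\chi$ is given by $\rho$ and $\lambda$. So the product has the form
$$(\alpha,j)(\alpha',j')=\bigl(\alpha+\alpha',\ j+j'+m\,\mathsf c(\alpha,\alpha')\bigr)$$
for a normalized $2$-cocycle $\mathsf c:R\times R\to\ZZ/r$. Since $\theta$ is a Hopf automorphism, $\mathsf c$ is invariant under the $\ell$-th roots of unity. We note three further facts.
\begin{enumerate}
\item[(i)] For $\Delta_\beta$, the corresponding cocycle is $(r/p)\beta$.
\item[(ii)] The map $\sigma_\nu$ shifts the chain at $\alpha$ by $m\nu(\alpha)$ steps, so it changes $\mathsf c$ by the coboundary of $\pm\nu$.
\item[(iii)] The reduction of $\mathsf c$ modulo $p$ is the restriction of $\Dt(t_1)-\Delta_0(t_1)$ to $R\times R$.
\end{enumerate}

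We claim that $\mathsf c$ is cohomologous to $(r/p)\beta$ for some bilinear form $\beta$. For $r=p$, this is Lemma \ref{bilinear}. Let $r>p$. The commutator pairing of $\mathsf c$ is killed by $p$, so $\mathsf c=(r/p)\beta+\mathsf c_0$ with $\beta$ bilinear and $\mathsf c_0$ symmetric. The reduction map $\Ext_\ZZ(R,\ZZ/r)\to\Ext_\ZZ(R,\ZZ/p)$ is bijective. It is therefore enough to show that $\mathsf c_0$ is a coboundary modulo $p$.

By (iii) and Lemma \ref{bilinear}, the class of $\mathsf c_0$ modulo $p$ contains a bilinear form, necessarily symmetric. For odd $p$, such a form is a coboundary. For $p=2$, the class also contains $\phi\ot\phi$ for some homomorphism $\phi:R\to\FF_2$. Lemma \ref{bilinear} gives $\phi'(0)^2=0$, and then $\phi=0$ by \eqref{Ephi}. This proves the claim.

Thus $\mathsf c-(r/p)\beta$ is the coboundary of some $\nu$, and $\nu(0)=0$. By averaging, we may take $\beta$ and $\nu$ invariant under the $\ell$-th roots of unity. If $r=2$, then $\dot\beta=0$ by Lemma \ref{bilinear}. The maps $\sigma_{\pm\nu}$ commute with $\theta_0$ and preserve the counit. So by (i) and (ii), we may assume that $\Dt$ and $\Delta_\beta$ induce the same product of characters.

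Suppose that $\Dt=\Delta_\beta$ on $H_N$. Evaluating at pairs of characters shows that $\Dt(t_N)-\Delta_\beta(t_N)$ vanishes on $R\times R$, so it is zero by Lemma \ref{vanish}. By induction, $H_r=T(mr,q,R,\beta)$.

Finally, if $\ell>1$, the eigenspace decomposition for $\rho^{mr}$ is $H=\bigoplus_{i=0}^{\ell-1}H_rv^i$. Here $v$ is grouplike, acts by $\theta_0$, and satisfies $v^\ell=g$. The Hopf algebra $T(n,q,R,\beta)$ has the same description, with $v=\sum_j\zeta^je_j$.
\end{proof}

\section{Proofs of Theorem \ref{main} and Proposition \ref{props}}\label{sec9}

\begin{proof}[Proof of Theorem \ref{main}]
The algebras of Section \ref{sec1} satisfy \Hyp, and so does the infinite dihedral group algebra when $p\ne2$.

Conversely, let $H$ satisfy \Hyp. If $r>1$, Theorems \ref{mult} and \ref{add} place $H$ in family (I), (II) or (III). If $r=1$, then $H=H_\ell$, and we use Propositions \ref{H1} and \ref{Hl}. In the additive case they give $H\cong T(n,q,R,0)$, where $R=0$ if $m=1$, and $v$ corresponds to $\sum_j\zeta^je_j$. In the multiplicative case, either $\ell=1$ and $H\cong L(q,w)=L^-(q,w,1)$, or $\ell=2$ and $H$ is in family (IV).
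\end{proof}

\begin{proof}[Proof of Proposition \ref{props}]
Since $\io(H)=m\ell r$, part (a) is the case $r=1$ just considered.

For (b), the Hopf algebra $H_1$ is pointed. If $H_N$ is pointed, then Lemma \ref{step}(c) shows that $H_N+kt$ is a pointed subcoalgebra generating $H_{pN}$. So $H_r$ is pointed, by \cite[Lemma 5.5.1]{Mon}. Unless $H$ is some $D(m,d,\xi)$, it is generated by $H_r$ and a grouplike element. Finally, $D(m,d,\xi)$ has integral order $2m$, which is prime to $p$.
\end{proof}

\begin{remark}
The integer $n$, the root of unity $q$, the subalgebra $H_1$ and the derivation $\delta$ are intrinsic to $H$. So the four families are disjoint, and $L^+(q,w,r)\not\cong L^-(q,w,r)$ when $m,r>1$. The parameters within a family are not unique. For instance, $L^+\cong L^-$ when $m=1$ or $r=1$, the subgroup $R$ may be rescaled, and the proof of Theorem \ref{add} shows that $\beta$ matters only through the class of $(r/p)\beta$ in $H^2(R,\ZZ/r)$.
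\end{remark}

\end{document}
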